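\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rdV}{\mathrm{dV}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Yc}{Y_{\mathrm{curl}}}
\newcommand{\ip}{\lrcorner\,}
\newcommand{\w}{\wedge}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Contact forms and the curl--Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved that on a closed oriented manifold of dimension $n\equiv3\pmod4$, $n>3$, which is not locally conformally flat, the curl--Yamabe constant lies strictly below that of the sphere and is attained. We give a shorter and more elementary proof. Our test form is built from the standard contact form of the sphere. To first order its energy sees the metric only along one vector field, and averaging over signed permutations of a frame gives the strict inequality. Existence follows from a partition of unity, with no analysis of concentration points. H\"older continuity of the minimizer follows by comparison with harmonic functions, without the regularity theory of $p$-harmonic forms.
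\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a closed, connected, oriented Riemannian manifold and $n\equiv3\pmod4$. For forms of degree $\frac{n-1}2$ write $\curl=*\rd$, and put
\begin{equation}\label{eq:def}
J(\alpha)\coloneqq\frac{\big(\int_M\abs{\curl\alpha}^{\frac{2n}{n+1}}\,\rdV_g\big)^{\frac{n+1}n}}{\int_M\<\curl\alpha,\alpha\>\,\rdV_g},
\qquad
\Yc(M,[g])\coloneqq\inf_{\int_M\<\curl\alpha,\alpha\>>0}J(\alpha).
\end{equation}
This conformal invariant is the curl--Yamabe constant of Wang and Zhang \cite{WZ26a,WZ26b}. Up to a constant factor and the addition of a closed form, a minimizer satisfies
\begin{equation}\label{eq:Yamabe}
\curl\alpha=\frac{n+1}2\abs\alpha^{\frac2{n-1}}\alpha .
\end{equation}
The curl--Yamabe problem asks for a nontrivial solution of \eqref{eq:Yamabe} on a given $M$.

For the round sphere, whose volume we denote by $\omega_n$, it was shown in \cite[Theorem~1.1]{WZ26a} that
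\begin{equation}\label{eq:sphere}
\Yc(\Sph^n)=\frac{n+1}2\,\omega_n^{\frac1n}.
\end{equation}
Starting from this value, Wang and Zhang \cite{WZ26b} proved the following three theorems, with an unspecified H\"older exponent in place of $\frac16$. We give simpler proofs from the same starting point.

\begin{theorem}\label{thm:1}
Every $(M^n,g)$ as above satisfies $0<\Yc(M,[g])\le\Yc(\Sph^n)$.
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose that $\Yc(M,[g])<\Yc(\Sph^n)$. Then \eqref{eq:def} has a minimizer
\[
\alpha\in C^{0,\frac16}(M)\cap W^{1,2}(M)\cap C^\infty(\{\alpha\ne0\})
\]
which solves \eqref{eq:Yamabe}.
\end{theorem}

\begin{theorem}\label{thm:3}
Suppose that $n>3$ and that $g$ is not locally conformally flat. Then $\Yc(M,[g])<\Yc(\Sph^n)$, and so the conclusion of Theorem~\ref{thm:2} holds.
\end{theorem}

A variant for complex forms in dimensions $n\equiv1\pmod4$ is mentioned in a remark in \cite{WZ26b}. We do not consider it here.

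These theorems parallel Aubin's part \cite{Aubin76} of the solution of the classical Yamabe problem, which was completed by Schoen \cite{Schoen84}; see \cite{LP87} for a survey and \cite{AGHM08} for the spinorial analogue of the upper bound. Like \cite{WZ26b}, we follow Aubin's scheme. From \cite{WZ26b} we also keep the co-exact gauge, the localization identity \eqref{eq:local}, the first-order expansion of the norm in the metric, and the passage from a minimizer to a solution of \eqref{eq:Yamabe}. All of these are derived below. We replace the three long parts of the original argument.

\emph{The strict inequality.} In \cite[Lemmas~5.4 and 5.5]{WZ26b}, a spherical minimizer is attached to each $\frac{n-1}2$-plane, its stereographic image and the contractions of that image are computed term by term, and a good plane is found by induction. We use instead $\theta\w(\rd\theta)^{\frac{n-3}4}$, where $\theta$ is the standard contact form. This is a classical Killing form \cite{Sem03}, and forms of this shape were inserted into the inequality on the sphere in \cite{Zhang26}, for a different purpose. Because of its unitary symmetry, only the $1$-form $\theta$ has to be pulled back to $\R^n$.

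\emph{Compactness.} In \cite[Section~4]{WZ26b}, concentration--compactness \cite{Lions85} is carried out for three limit measures, one of them signed, through a Hahn decomposition and an analysis of atoms. We use one nonnegative measure, and sum the inequality of the sphere over a fine partition of unity.

\emph{Regularity.} The proof in \cite[Appendix~A]{WZ26b} rests on the Uhlenbeck--Hamburger theory of degenerate elliptic systems \cite{Uhl77,Ham92}. We avoid this theory by observing that $\beta=\abs\alpha^{\frac1{n-1}}\alpha$ satisfies $\abs{(\rd+\rd^*)\beta}\le\frac1n\abs{\nabla\beta}$ up to a term of order zero. The constant $\frac1n$ is small enough for a direct comparison with harmonic functions. This is an argument of Cordes type. For such arguments see \cite{Kos95} for systems, \cite{BI87,MW88,Sarsa20} for $p$-harmonic functions, and the $W^{1,2}$ estimate in \cite{WZ26b}.

Besides \eqref{eq:sphere}, we use only standard facts about Sobolev spaces and linear elliptic operators. The classification of minimizers on $\Sph^n$ is not needed.

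\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:2} fixes notation. Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5} prove the three theorems in order, except for the regularity statement, which is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:2}

We write $n=2k+1$, so that $k$ is odd, and abbreviate
\[
Y\coloneqq\Yc(M,[g]),\qquad\Lambda\coloneqq\Yc(\Sph^n),\qquad p\coloneqq\frac{2n}{n-1},\qquad q\coloneqq\frac{2n}{n+1}.
\]
Thus $\frac1p=\frac12-\frac1{2n}$, $\frac1q=\frac12+\frac1{2n}$, and $W^{1,q}\subset L^p$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the parameters being varied.

\subsection{Exterior calculus}

We identify vectors with $1$-forms. For a $1$-form $\zeta$ and any form $\gamma$,
\begin{equation}\label{eq:pyth}
\abs{\zeta\w\gamma}^2+\abs{\zeta\ip\gamma}^2=\abs\zeta^2\abs\gamma^2 .
\end{equation}
Let $D\coloneqq\rd+\rd^*$. By the Weitzenb\"ock formula,
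\begin{equation}\label{eq:weitz}
\norm{\nabla\gamma}_2\le\norm{D\gamma}_2+C\norm\gamma_2\qquad\text{for }\gamma\in W^{1,2}(M).
\end{equation}
The Green operator $G$ of the Hodge Laplacian is bounded from $L^q$ to $W^{2,q}$ and commutes with $\rd$; see \cite{Scott95}. Hence the co-exact projection $\Pi\coloneqq\rd^*\rd G$ is bounded on $L^q$. If $\alpha,\rd\alpha\in L^q$, then $\Pi\alpha=\rd^*G\rd\alpha$ depends only on $\rd\alpha$, and
\begin{equation}\label{eq:hodge}
\rd\Pi\alpha=\rd\alpha,\qquad\norm{\Pi\alpha}_p\lesssim\norm{\Pi\alpha}_{W^{1,q}}\lesssim\norm{\rd\alpha}_q .
\end{equation}

\subsection{The curl operator}

We consider $J$ on the space of $k$-forms $\alpha\in L^p$ with $\rd\alpha\in L^q$. Smooth forms are dense in this space, so they give the same infimum. We have
\[
J(\alpha)=\frac{\norm{\rd\alpha}_q^2}{H(\alpha)},\qquad H(\alpha)\coloneqq\int_M\<\curl\alpha,\alpha\>\,\rdV=\int_M\alpha\w\rd\alpha .
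\]
The numerator is conformally invariant because $(k+1)q=n$, and $H$ does not involve the metric. Since $k$ is odd, Stokes' theorem shows that $\int_M\alpha\w\rd\gamma$ is symmetric in $\alpha$ and $\gamma$. In particular $H(\alpha)$ depends only on $\rd\alpha$. Also $\alpha\w\alpha=0$, so for every smooth function $\chi$
\begin{equation}\label{eq:local}
H(\chi\alpha)=\int_M\chi^2\,\alpha\w\rd\alpha .
\end{equation}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

\subsection{Positivity}

By \eqref{eq:hodge}, $H(\alpha)=H(\Pi\alpha)\le\norm{\Pi\alpha}_p\norm{\rd\alpha}_q\lesssim\norm{\rd\alpha}_q^2$. Thus $Y>0$.

\subsection{The contact minimizer}

On $\Sph^n\subset\R^{n+1}$, with coordinates $z_0,\dots,z_n$, let
\[
\theta\coloneqq z_0\,\rd z_n-z_n\,\rd z_0+\sum_{a=1}^k(z_{2a-1}\,\rd z_{2a}-z_{2a}\,\rd z_{2a-1}).
\]
This form is invariant under a transitive action of $U(k+1)$ by isometries. Evaluating at $(1,0,\dots,0)$, we therefore find at every point an oriented orthonormal coframe $\vartheta^1,\dots,\vartheta^n$ with
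\[
\theta=\vartheta^n,\qquad\rd\theta=2\Omega,\qquad\Omega\coloneqq\sum_{a=1}^k\vartheta^{2a-1}\w\vartheta^{2a}.
\]
Let $m\coloneqq\frac{k+1}2$ and $\alpha_0\coloneqq c\,\theta\w(\rd\theta)^{m-1}$, where the constant $c>0$ is chosen so that $\abs{\rd\alpha_0}=1$. Since $k-m=m-1$, we have $*\frac{\Omega^m}{m!}=\theta\w\frac{\Omega^{m-1}}{(m-1)!}$, that is, $\curl\alpha_0=(k+1)\alpha_0$. By \eqref{eq:sphere},
\[
J(\alpha_0)=(k+1)\,\omega_n^{\frac1n}=\Lambda .
\]

The form $\rd\alpha_0$ is the sum, with equal coefficients, of all products of $m$ of the $k$ forms $\vartheta^{2a-1}\w\vartheta^{2a}$. Each index $i<n$ occurs in a fraction $\frac mk$ of these products. Contractions with different $\vartheta^i$ leave different indices unpaired, and so are orthogonal. Hence
\begin{equation}\label{eq:stress0}
\<u\ip\rd\alpha_0,u'\ip\rd\alpha_0\>=\frac mk\big(\<u,u'\>-\theta(u)\theta(u')\big)
\end{equation}
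for all tangent vectors $u,u'$.

Let $\rho\coloneqq\frac2{1+\abs y^2}$ for $y\in\R^n$. The inverse stereographic projection $\Psi(y)\coloneqq(\rho-1,\rho y)$ preserves orientation and pulls the round metric back to $\rho^2\delta$, where $\delta$ is the Euclidean metric. Using $\rd\rho=-\rho^2\sum_iy_i\,\rd y_i$, we get
\begin{equation}\label{eq:X}
\Psi^*\theta=\rho^2\sum_iX_i\,\rd y_i,\qquad X\coloneqq Ay+\frac{1-\abs y^2}2\,e_n+y_n\,y,
\end{equation}
where
\begin{equation}\label{eq:A}
A\coloneqq A_1+\dots+A_k,\qquad A_ay\coloneqq y_{2a-1}e_{2a}-y_{2a}e_{2a-1}.
\end{equation}
In Euclidean norms, the form $v\coloneqq\Psi^*\alpha_0$ satisfies
\begin{equation}\label{eq:v}
\abs v=\frac{\rho^k}{k+1},\qquad\abs{\rd v}=\rho^{k+1},\qquad v\w\rd v=\frac{\rho^n}{k+1}\,\rd y,
\end{equation}
and \eqref{eq:stress0} becomes
\begin{equation}\label{eq:stress}
\<e_i\ip\rd v,e_j\ip\rd v\>=\frac mk\,\abs{\rd v}^2\big(\delta_{ij}-\rho^2X_iX_j\big).
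\end{equation}

\subsection{The cut-off}\label{sec:cut}

Multiply $g$ by a constant so that its injectivity radius exceeds $2$. Fix $x_0\in M$ and an oriented orthonormal frame $e_1,\dots,e_n$ at $x_0$, and let $g_{ij}$ be the coefficients of $g$ in the resulting normal coordinates. In the chart $y\mapsto\exp_{x_0}(\epsilon y)$, $\abs y<2/\epsilon$, the metric $\epsilon^{-2}g$ reads $g_\epsilon(y)\coloneqq(g_{ij}(\epsilon y))$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Let $v_\epsilon$ be the form on $M$ that equals $\chi(\epsilon y)v(y)$ in this chart and vanishes elsewhere.

On the annulus $1/\epsilon\le\abs y<2/\epsilon$ we have $\abs{\rd v_\epsilon}_{g_\epsilon}\lesssim\rho^{k+1}+\epsilon\rho^k\lesssim\epsilon^n$. Therefore \eqref{eq:local}, \eqref{eq:v} and conformal invariance give
\begin{equation}\label{eq:cut}
H(v_\epsilon)=\frac{\omega_n}{k+1}+O(\epsilon^n),\qquad
\norm{\rd v_\epsilon}_q^q=\int_{B_{1/\epsilon}}\abs{\rd v}_{g_\epsilon}^q\,\rdV_{g_\epsilon}+O(\epsilon^{n(q-1)}).
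\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The metrics $g_\epsilon$ are uniformly comparable to $\delta$ and tend to $\delta$ pointwise as $\epsilon\to0$. By dominated convergence, the integral in \eqref{eq:cut} tends to $\int_{\R^n}\rho^n\,\rd y=\omega_n$. Hence $Y\le\lim J(v_\epsilon)=\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:4}

Choose $\eta_j=\Pi\eta_j$ with $\norm{\rd\eta_j}_q=1$ and $H(\eta_j)\to1/Y$. By \eqref{eq:hodge}, a subsequence converges to some $\eta$, weakly in $W^{1,q}$ and $L^p$ and strongly in $L^q$. We may also assume that
\[
\abs{\rd\eta_j}^q\,\rdV\overset*\rightharpoonup\abs{\rd\eta}^q\,\rdV+\mu .
\]
The measure $\mu$ is nonnegative by weak lower semicontinuity, and its mass is $t\coloneqq1-\norm{\rd\eta}_q^q\in[0,1]$. Put $\gamma_j\coloneqq\eta_j-\eta$. The mixed terms in $H(\eta+\gamma_j)$ tend to zero by weak convergence, so
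\begin{equation}\label{eq:split}
\frac1Y=H(\eta)+\lim_{j\to\infty}H(\gamma_j).
\end{equation}

\begin{lemma}\label{lem:defect}
We have $\Lambda\lim_{j}H(\gamma_j)\le t$.
\end{lemma}

\begin{proof}
For small $r>0$ choose finitely many smooth functions $\chi_i\ge0$ with $\sum_i\chi_i^2=1$, each supported in a ball of radius $r$. Centering the balls at a maximal $\frac r2$-separated set, we can arrange that at most $N_0$ of them contain any given point, with $N_0$ independent of $r$.

In normal coordinates on such a ball, $g=\delta+O(r^2)$. We transplant $\chi_i\gamma_j$ to $\Sph^n$ by $\Psi$, apply the definition of $\Lambda$, and sum over $i$ using \eqref{eq:local}. This gives
\begin{equation}\label{eq:sum}
\Lambda H(\gamma_j)=\Lambda\sum_iH(\chi_i\gamma_j)\le(1+Cr^2)\sum_i\norm{\rd(\chi_i\gamma_j)}_q^2 .
\end{equation}
Let $a_i\coloneqq\norm{\chi_i}_{L^q(\mu)}$ and $b_i\coloneqq\norm{\chi_i\,\rd\eta}_q$. Since $\gamma_j\to0$ in $L^q$,
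\[
\limsup_j\norm{\rd(\chi_i\gamma_j)}_q\le\lim_j\norm{\chi_i\,\rd\eta_j}_q+b_i=(a_i^q+b_i^q)^{\frac1q}+b_i\le a_i+2b_i .
\]
As $q<2$ and $\mu(M)\le1$, H\"older's inequality and the bounded overlap yield
\[
\sum_ia_i^2\le\sum_i\int_M\chi_i^2\,\rd\mu=t,\qquad
\sum_ib_i^2\le\max_ib_i^{2-q}\sum_ib_i^q\le N_0\max_ib_i^{2-q}.
\]
The last quantity tends to zero with $r$, because $\abs{\rd\eta}^q$ is integrable. Now let $j\to\infty$ and then $r\to0$ in \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have $YH(\eta)\le\norm{\rd\eta}_q^2\le\norm{\rd\eta}_q^q=1-t$. Thus \eqref{eq:split} and Lemma~\ref{lem:defect} give
\[
\frac1Y\le H(\eta)+\frac t\Lambda\le\frac{1-t}Y+\frac t\Lambda .
\]
Since $Y<\Lambda$, this forces $t=0$ and $H(\eta)=1/Y$. So $\eta$ is a minimizer with $\norm{\rd\eta}_q=1$.

Set $\alpha\coloneqq\abs{\curl\eta}^{q-2}\curl\eta\in L^p$. The Euler--Lagrange equation of $\eta$ says that
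\[
\curl\alpha=Y\curl\eta=Y\abs\alpha^{p-2}\alpha
\]
in the sense of distributions. In particular $\rd\alpha=Y\rd\eta$, so $\alpha$ is a minimizer too. As $p-2=\frac2{n-1}$, a positive multiple of $\alpha$ solves \eqref{eq:Yamabe}. Theorem~\ref{thm:reg} gives its regularity.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:5}

Now $n\ge7$, and by the Weyl--Schouten theorem the Weyl tensor is nonzero at some point $x_0$. Replace $g$ by $e^{2f}g$, where $f$ and $\rd f$ vanish at $x_0$ and $\nabla^2f(x_0)$ is the Schouten tensor of $g$. Then $\mathrm{Ric}(x_0)=0$. After the constant rescaling of Section~\ref{sec:cut}, let $W$ be the curvature tensor at $x_0$. It is nonzero and trace-free. Our sign convention is that $K_{ij}\coloneqq W(e_i,e_j,e_i,e_j)$, $i\neq j$, are the sectional curvatures.

\subsection{The Weyl term}

On endomorphisms $T$ of $T_{x_0}M$ define the quadratic form
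\[
Q(T)\coloneqq\fint_{\abs y=1}W(Ty,y,Ty,y).
\]

\begin{lemma}\label{lem:exp}
For every oriented orthonormal frame at $x_0$, with $A$ as in \eqref{eq:A},
\[
J(v_\epsilon)=\Lambda\Big(1-\frac{n+2}{6(n-1)}\,Q(A)\,\epsilon^2+O(\epsilon^3)\Big).
\]
\end{lemma}

\begin{proof}
For a form $\xi$ and a small symmetric matrix $h$,
\[
\abs\xi_{\delta+h}^2=\abs\xi^2-\sum_{i,j}h_{ij}\<e_i\ip\xi,e_j\ip\xi\>+O(\abs h^2\abs\xi^2).
\]
On $B_{1/\epsilon}$ we have $g_\epsilon=\delta-\frac{\epsilon^2}3W(\cdot,y,\cdot,y)+O(\abs{\epsilon y}^3)$, and the quadratic term is trace-free. So \eqref{eq:stress} and $\frac q2\cdot\frac mk=\frac n{4k}$ give
\begin{equation}\label{eq:density}
\abs{\rd v}^q_{g_\epsilon}\,\rdV_{g_\epsilon}=\rho^n\Big(1-\frac{n\epsilon^2}{12k}\,\rho^2\,W(X,y,X,y)+O(\abs{\epsilon y}^3)\Big)\rd y .
\end{equation}
The radial term $y_ny$ in \eqref{eq:X} does not contribute, by antisymmetry. Hence, for $\abs y=r$,
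\[
W(X,y,X,y)=W(Ay,y,Ay,y)+(1-r^2)\,W(Ay,y,e_n,y)+\tfrac14(1-r^2)^2\,W(e_n,y,e_n,y).
\]
The second term is odd in $y$, and the third has mean zero since $W$ is trace-free. The mean over $\abs y=r$ is therefore $r^4Q(A)$.

Since $\rho\abs y^2=1-z_0\circ\Psi$, we have $\int_{\R^n}\rho^{n+2}\abs y^4\,\rd y=\int_{\Sph^n}(1-z_0)^2=\frac{n+2}{n+1}\omega_n$. For $n\ge7$ the function $\rho^n\abs y^3$ is integrable and $n(q-1)>3$. Extending the integral of the first two terms of \eqref{eq:density} from $B_{1/\epsilon}$ to $\R^n$ costs $O(\epsilon^n)$. Thus \eqref{eq:cut} becomes
\[
\norm{\rd v_\epsilon}_q^q=\omega_n\Big(1-\frac{n(n+2)}{12k(n+1)}\,Q(A)\,\epsilon^2+O(\epsilon^3)\Big).
\]
Raise this to the power $\frac{n+1}n$ and divide by $H(v_\epsilon)$.
\end{proof}

\subsection{A distinguished frame}

\begin{lemma}\label{lem:frame}
There is an oriented orthonormal frame at $x_0$ for which $Q(A)>0$.
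\end{lemma}

\begin{proof}
The fourth moments of the unit sphere show that
\[
\fint_{\abs y=1}y_iy_j\,b(y,y)=\frac{b_{ij}+b_{ji}}{n(n+2)}
\]
for every trace-free bilinear form $b$. Hence, in any orthonormal frame, each of the three terms of
\[
W(A_1y,y,A_1y,y)=y_1^2\,W(e_2,y,e_2,y)+y_2^2\,W(e_1,y,e_1,y)-2y_1y_2\,W(e_1,y,e_2,y)
\]
has mean $\frac{2K_{12}}{n(n+2)}$. The same computation applies to each $A_a$. As $Q$ is quadratic, the average of $Q(\pm A_1\pm\dots\pm A_k)$ over all choices of signs is
\begin{equation}\label{eq:S}
\sum_{a=1}^kQ(A_a)=\frac{6S}{n(n+2)},\qquad S\coloneqq K_{12}+K_{34}+\dots+K_{n-2,n-1}.
\end{equation}

Since $W\ne0$, some frame has $K_{12}\ne0$. The numbers $K_{12},\dots,K_{1n}$ add up to zero, so after relabelling $K_{12}\ne K_{1n}$. The index $n$ does not occur in $S$, so exchanging $e_2$ and $e_n$ changes $S$. On the other hand, the average of $S$ over all orderings of the frame is a multiple of $\sum_{i\ne j}K_{ij}=0$. Consequently $S>0$ for some ordering.

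For this ordering, \eqref{eq:S} provides signs with $Q(\pm A_1\pm\dots\pm A_k)>0$. Reversing $e_{2a}$ replaces $A_a$ by $-A_a$, so we may take all signs to be $+$. Finally, reversing $e_n$ if necessary corrects the orientation and leaves $A$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
In the frame of Lemma~\ref{lem:frame}, Lemma~\ref{lem:exp} gives $Y\le J(v_\epsilon)<\Lambda$ for small $\epsilon$. Theorem~\ref{thm:2} now applies.
\end{proof}

\appendix

\section{Regularity of solutions}\label{app}

\begin{theorem}\label{thm:reg}
Every distributional solution $\alpha\in L^p(M)$ of \eqref{eq:Yamabe} belongs to $C^{0,\frac16}(M)\cap W^{1,2}(M)$ and is smooth on $\{\alpha\ne0\}$.
\end{theorem}

\begin{proof}
Multiply $\alpha$ by a constant so that $\curl\alpha=F(\alpha)\coloneqq\abs\alpha^{p-2}\alpha$. Then also $\rd^*F(\alpha)=0$. Put
\[
\sigma\coloneqq\frac{p-2}2=\frac1{n-1},\qquad\beta\coloneqq\abs\alpha^\sigma\alpha\in L^2,\qquad U\coloneqq\abs\alpha^{2\sigma}\in L^n .
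\]
Thus $\alpha=\abs\beta^{-\frac1n}\beta$ and $F(\alpha)=\abs\beta^{\frac1n}\beta$.

\smallskip
\noindent\emph{Step 1: $\beta\in W^{1,2}$.}
Let $\phi_t$, $0<t\le1$, be the flow of a smooth vector field, and set
\[
\alpha_t\coloneqq\phi_t^*\alpha,\qquad u\coloneqq\alpha_t-\alpha,\qquad w\coloneqq(\abs\alpha+\abs{\alpha_t})^\sigma,\qquad N\coloneqq t+\norm{wu}_2<\infty .
\]
The function $f\coloneqq w\abs u+t\abs{\alpha_t}^{p/2}$ satisfies $\norm f_2\lesssim N$. Since $\alpha_t$ solves the equation for the metric $\phi_t^*g=g+O(t)$,
\[
\curl u=F(\alpha_t)-F(\alpha)+O(tw\abs{\alpha_t}^{p/2}).
\]
We use the elementary inequalities, valid for fixed $s\ge0$,
\[
\big\lvert\abs a^sa-\abs b^sb\big\rvert\lesssim(\abs a+\abs b)^s\abs{a-b},\qquad
(\abs a+\abs b)^s\abs{a-b}^2\lesssim\<\abs a^sa-\abs b^sb,a-b\>.
\]
They give
\begin{equation}\label{eq:dq}
\abs{\phi_t^*\beta-\beta}\lesssim f,\qquad\abs{\rd u}\lesssim wf,\qquad N^2\lesssim H(u)+tN .
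\end{equation}

Let $\xi\coloneqq\Pi u$. The functions $w^{2n}=(\abs\alpha+\abs{\alpha_t})^p$ are integrable uniformly in $t$, so \eqref{eq:hodge} gives $\norm\xi_p\lesssim\norm w_{2n}\norm f_2\lesssim N$. Moreover $\xi=\Pi(\phi_t^*\Pi\alpha-\Pi\alpha)$ and $\Pi\alpha\in W^{1,q}$, so $\norm\xi_q\lesssim t$. Hence $\norm\xi_2^2\le\norm\xi_p\norm\xi_q\lesssim tN$. Now $H(u)=\int_M\xi\w\rd u\lesssim N\norm{w\xi}_2$. Splitting $w$ at height $L$, we obtain from \eqref{eq:dq}
\[
N\lesssim\norm{w\xi}_2+t\lesssim\norm{w\mathbf 1_{\{w>L\}}}_{2n}\,N+L\sqrt{tN}+t .
\]
By uniform integrability, we can fix $L$, independent of $t$, so large that the first term on the right is absorbed. Then $\norm{\phi_t^*\beta-\beta}_2\lesssim N\lesssim t$. The vector field was arbitrary, so $\beta\in W^{1,2}$.

\smallskip
\noindent\emph{Step 2: a pointwise inequality.}
On $\{\beta\ne0\}$, define derivatives of functions of $\beta$ almost everywhere by the chain rule. Both $\rd^*F(\alpha)=0$ and $\rd\alpha=*F(\alpha)$ hold in this sense. For the first, note that $F(\alpha)\in W^{1,1}$. For the second, apply the Leibniz rule to $\psi(\abs\beta)\alpha\in W^{1,2}$, where $\psi$ is smooth, vanishes near $0$ and equals $1$ on $[\epsilon,\infty)$, and let $\epsilon\to0$.

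Let $\zeta\coloneqq\rd\log\abs\alpha$, and let $\gamma\coloneqq\abs\alpha^s\alpha$ with $s\ge0$. The two equations and Kato's inequality give
\begin{equation}\label{eq:system}
\rd\gamma=s\,\zeta\w\gamma+U{*\gamma},\qquad\rd^*\gamma=(2\sigma-s)\,\zeta\ip\gamma,\qquad(1+s)\abs\zeta\abs\gamma\le\abs{\nabla\gamma}.
\end{equation}
By \eqref{eq:pyth},
\begin{equation}\label{eq:cordes}
\abs{D\gamma}\le\kappa_s\abs{\nabla\gamma}+U\abs\gamma,\qquad\kappa_s\coloneqq\frac{\max\{s,2\sigma-s\}}{1+s}.
\end{equation}
For $\gamma=\beta$ the constant is $\kappa_\sigma=\frac1n$, and \eqref{eq:cordes} holds a.e.\ on $M$ because $\nabla\beta=0$ a.e.\ on $\{\beta=0\}$.

We have $\kappa_s<1$ unless $n=3$ and $s=0$. In that case take $e_1=\alpha/\abs\alpha$. Then $\rd^*\alpha$ equals both $\zeta\ip\alpha=\nabla_1\alpha_1$ and $-\sum_i\nabla_i\alpha_i$, so $2\rd^*\alpha=-\nabla_2\alpha_2-\nabla_3\alpha_3$. Thus \eqref{eq:cordes} holds with $\kappa_0=1/\sqrt2$, and we use this value instead.

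\smallskip
\noindent\emph{Step 3: $\alpha\in W^{1,2}\cap L^\ell$ for all $\ell<\infty$.}
We truncate in the manner of Brezis--Kato \cite{BK79}. Suppose that $\gamma=\abs\alpha^s\alpha\in L^2$. For $L>1$ let
\[
\gamma_L\coloneqq\big(\min\{L,\max\{L^{-1},\abs\alpha\}\}\big)^{s-\sigma}\beta\in W^{1,2},\qquad\text{so that}\quad\abs{\gamma_L}\le\abs\gamma+\abs\beta .
\]
This form is piecewise equal to $\gamma$ or to a constant multiple of $\beta$. Hence it satisfies \eqref{eq:cordes} a.e.\ with the constant $\kappa\coloneqq\max\{\kappa_s,\frac1n\}<1$. By \eqref{eq:weitz}, for every $R>0$,
\[
(1-\kappa)\norm{\nabla\gamma_L}_2\le\norm{U\mathbf 1_{\{U>R\}}}_n\norm{\gamma_L}_{\frac{2n}{n-2}}+(R+C)\norm{\gamma_L}_2 .
\]
For large $R$, Sobolev's inequality turns this into a $W^{1,2}$ bound independent of $L$. Therefore $\gamma\in W^{1,2}\subset L^{\frac{2n}{n-2}}$. The case $s=0$ gives $\alpha\in W^{1,2}$. In general, $\alpha\in L^\ell$ with $\ell\ge2$ implies $\alpha\in L^{\frac{n\ell}{n-2}}$, and we iterate.

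\smallskip
\noindent\emph{Step 4: H\"older continuity.}
Work in a small normal coordinate ball, with Euclidean norms, and let $\partial$ and $D_0$ be the Euclidean versions of $\nabla$ and $D$. Since $\frac{n-1}{n^2}<\frac12$, \eqref{eq:cordes} and Step~3 give
\begin{equation}\label{eq:flat}
(n-1)\abs{D_0\beta}^2\le\tfrac12\abs{\partial\beta}^2+f_0\qquad\text{with }f_0\in L^n .
\end{equation}
For concentric balls $B_r$ in the chart, with arbitrary center, let $E(r)\coloneqq\int_{B_r}\abs{\partial\beta}^2$. Write $\beta=h+\varphi$ on $B_r$, where the coefficients of $h$ are harmonic and $\varphi\in W_0^{1,2}(B_r)$. Since $D_0^2=-\sum_i\partial_i^2$,
\[
\norm{D_0\varphi}_2^2=\norm{\partial\varphi}_2^2=\int_{B_r}\<\partial\beta,\partial\varphi\>=\int_{B_r}\<D_0\beta,D_0\varphi\>,
\]
and so $\norm{\partial\varphi}_2^2\le\int_{B_r}\abs{D_0\beta}^2$. The energy on $B_r$ of a homogeneous harmonic polynomial of degree $l\ge1$ is $\frac r{l+n-2}$ times its tangential energy on $\partial B_r$. Expanding in spherical harmonics, we get $(n-1)\norm{\partial h}_2^2\le rE'(r)$ for a.e.\ $r$. As $E(r)=\norm{\partial h}_2^2+\norm{\partial\varphi}_2^2$, \eqref{eq:flat} yields
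\[
(n-1)E(r)\le rE'(r)+\tfrac12E(r)+Cr^{n-1},\qquad\text{that is,}\qquad\big(r^{\frac32-n}E(r)\big)'\ge-Cr^{-\frac12}.
\]
Integrating up to a fixed radius gives $E(r)\lesssim r^{n-2+\frac12}$, locally uniformly in the center. By Morrey's Dirichlet growth theorem, $\beta\in C^{0,\frac14}$. The map $b\mapsto\abs b^{-\frac1n}b$ is H\"older continuous with exponent $1-\frac1n\ge\frac23$, so $\alpha\in C^{0,\frac16}$.

\smallskip
\noindent\emph{Step 5: smoothness where $\alpha\ne0$.}
In a small normal coordinate ball on which $\beta\ne0$, the equations \eqref{eq:system} with $s=\sigma$ take the form
\[
D_0\beta-P(y,\beta)\,\partial\beta=b(y,\beta).
\]
Here $P$ and $b$ are smooth, and $P$ has operator norm at most $\frac12$, since its norm is at most $\frac1n$ at the center. Pairing with $D_0\psi$ for test $k$-forms $\psi$ gives a system $\operatorname{div}(\mathcal A\,\partial\beta)=\operatorname{div}\mathcal B$, where $\mathcal A$ and $\mathcal B$ are smooth functions of $(y,\beta)$. By \eqref{eq:pyth}, $\mathcal A$ satisfies the Legendre--Hadamard condition with constant $\frac12$. By linear Schauder theory \cite[Chapter~5]{GM12}, a $W^{1,2}$ solution of such a system is locally $C^{l+1,\frac14}$ whenever $\mathcal A,\mathcal B\in C^{l,\frac14}$, $l\ge0$. By induction $\beta$ is smooth on the ball, and so is $\alpha$.
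\end{proof}

\end{document}
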